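# Many-body Matter-wave Induced Transparency

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matter-wave induced transparency (MWIT) suppresses loss at a Feshbach resonance through interference with a second molecular state. Its dark state has been derived for one atom pair at one collision energy and for a classical condensate field. We extend it to the interacting quantum gas. In free space, quantum fluctuations make the dark condensate leak. We compute this leak and show that its leading three-body term vanishes when the atom–molecule scattering length is twice the atomic one. We find the necessary and sufficient condition for all phonons to be dark, and classify the exact $N$-body dark states in one dimension. Finally, modulating the tunneling in an optical lattice makes the entire Hilbert space of the Hubbard model dark. Without a rotating-wave approximation, we prove that the mean loss rate per site falls as the inverse square of the drive frequency, uniformly in the state, lattice size and time.

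## Introduction

Electromagnetically induced transparency protects a three-level system from decay by keeping its unstable level empty [1]. Wang *et al.* recently realized a collisional version in a cesium condensate [2]. A periodic drive couples a lossy Feshbach molecule $m_1$ to a long-lived molecule $m_2$, and a narrow window of suppressed loss opens inside the resonance.

That window is centered on one pair energy. In an interacting gas, however, pairs have a spread of energies even at zero temperature. Can such a gas be transparent as a whole?

Earlier work leaves this open. Atom–molecule dark states were predicted [3] and observed [4] in photoassociation. Their mean-field theory includes collisional shifts [5] and external potentials [6], and an exact quantum solution is known when each species occupies one mode [7]. The closest study, by Ling, Maenner and Pu [8], derived the Bogoliubov spectrum and its dynamical instabilities. The Floquet loss suppression and bound state in the continuum observed in lithium [9] are two-body effects.

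In this work, we determine when MWIT survives many-body correlations and how to restore it when it does not. The strongest result replaces the single dark state of Ref. [2] by a dark subspace containing every state of an interacting lattice gas. All results are analytical, and the proofs are in the Supplementary Material.

## Many-body three-level scheme

Let $\psi$, $c$ and $b$ be the fields of the atoms, of $m_1$ and of $m_2$, and set $\hbar=1$. In second quantization, the rotating-wave model of Ref. [2] is

$$
H=H_0+H_c+\int dx\,\big[\Omega(c^\dagger\Lambda+\Lambda^\dagger c)+\nu\Lambda^\dagger\Lambda\big],\qquad \Lambda=b+\kappa\psi^2, \tag{1}
$$

$$
H_0=\int dx\Big[\psi^\dagger\epsilon_a\psi+b^\dagger(\epsilon_b+\delta)b+\frac{g_{aa}}2\psi^{\dagger2}\psi^2+g_{ab}\psi^\dagger b^\dagger b\psi+\frac{g_{bb}}2b^{\dagger2}b^2\Big]. \tag{2}
$$

Here $\kappa=w/\Omega$, where $w>0$ is the Feshbach coupling and $\Omega>0$ is the modulation-induced coupling. $H_c$ contains the kinetic energy, detuning $\Delta$ and density interactions of $m_1$. This molecule decays through the jump operators $\sqrt\gamma\,c(x)$. We take $m_2$ to be stable and all $g_{ij}$ to be real. In free space $\epsilon_a=q^2/2m$ and $\epsilon_b=q^2/4m$.

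The direct atom–$m_2$ coupling of Ref. [2] is included through the identity

$$
w_2(b^\dagger\psi^2+\mathrm{h.c.})=\nu\big(\Lambda^\dagger\Lambda-b^\dagger b-\kappa^2\psi^{\dagger2}\psi^2\big),\qquad \nu=w_2/\kappa .
$$

The last two terms are absorbed into $H_0$. Thus $g_{aa}=g_{bg}-2\kappa w_2$ can be tuned by the drive.

We call an eigenstate $\Psi$ *dark* if it contains no $m_1$ molecule. The only part of $H\Psi$ that contains one is $\Omega\int c^\dagger\Lambda\Psi$. Hence $\Psi$ is dark exactly when

$$
c(x)\Psi=\Lambda(x)\Psi=0,\qquad H_0\Psi=E\Psi. \tag{3}
$$

The first two conditions give $\Psi=\exp(-\kappa\int b^\dagger\psi^2)\Phi$ with $\Phi$ purely atomic. Cooper used this type of dressing for rotating gases [10]. The component of $\Psi$ with $j$ molecules is

$$
\Psi_j\propto\Phi(y_1,y_1,\dots,y_j,y_j,x_1,\dots,x_{N-2j}). \tag{4}
$$

Since $H_0$ conserves $j$, every $\Psi_j$ must be an eigenfunction with the same energy. For two atoms this only fixes $\delta$. For more atoms it is a much stronger requirement.

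## Residual loss inside the transparency window

Consider a three-dimensional condensate of density $n$ with $g_{aa}>0$, tuned to its mean-field dark state. We work at Bogoliubov order and to leading order in the molecular fraction $\kappa^2n$. Define

$$
\mu=g_{aa}n,\qquad \epsilon=q^2/2m,\qquad E_q=\sqrt{\epsilon(\epsilon+2\mu)},\qquad \eta=(g_{ab}-2g_{aa})n,
$$

$$
Z(x)=(x-\nu)(x-\Delta+i\gamma/2)-\Omega^2,
$$

with the mean-field shift of $m_1$ included in $\Delta$. For phonon occupations $N_q$, the loss is (Supplementary Section I)

$$
-\dot n=2\int\!\frac{d^3q}{(2\pi)^3}\big[\Gamma_+N_q+\Gamma_-(N_q+1)\big],\qquad
\Gamma_\pm=\gamma w^2n\,\frac{\epsilon}{E_q}\,\frac{\big[\tfrac12(\epsilon\pm E_q)-\eta\big]^2}{|Z(\pm E_q-\epsilon/2)|^2}. \tag{5}
$$

The rates $\Gamma_+$ and $\Gamma_-$ describe pair loss accompanied by the absorption and emission of a phonon. Emission persists at zero temperature, where the two-body theory predicts perfect transparency.

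In a dilute gas this floor is a three-body loss. Let $a_{aa}$ and $a_{ab}$ be the atom–atom and atom–$m_2$ scattering lengths. For $\Delta=\nu=0$ and $\mu,|\eta|\ll\min(\Omega,\Omega^2/\gamma)$,

$$
-\dot n=\frac{8\sqrt3\,\pi\,w^2\,(a_{ab}-2a_{aa})^2}{\Omega\sqrt{m(\gamma+4\Omega)}}\;n^3. \tag{6}
$$

As an illustration, take $\Omega=2\pi\times11$ kHz from Ref. [2], and assume $\gamma=2\pi\times50$ kHz, $n=5\times10^{13}\,\mathrm{cm}^{-3}$ and $|a_{ab}-2a_{aa}|=300a_0$. For cesium, Eq. (6) is then about 1% of the unsuppressed loss $8w^2n^2/\gamma$.

The factor $a_{ab}-2a_{aa}$ has a simple origin. A third atom at distance $R$ multiplies the pair amplitude by $1-2a_{aa}/R$ and the molecular amplitude by $1-a_{ab}/R$. The two pathways keep cancelling if

$$
a_{ab}=2a_{aa}. \tag{7}
$$

This removes the $n^3$ term of Eq. (5) for any $\Delta$ and $\nu$. The remaining dilute-limit loss is

$$
-\dot n=\frac{4\gamma w^2 n\,m^{3/2}\mu^{7/2}}{35\pi^2|Z(0)|^2}\;\propto\; n^{9/2}. \tag{8}
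$$

Higher orders in the gas parameter, which Eq. (5) omits, may restore a smaller $n^3$ term.

## Dark state condition for an interacting gas

The leak can be reduced in free space, but it cannot be closed there. The following statement holds at any molecular fraction.

**Result 1 (transparent phonons).** Let $\epsilon_a$ and $\epsilon_b$ be even and positive for $q\ne0$, with finite positive effective masses at $q=0$. Suppose the $g_{ij}$ do not all vanish. At Bogoliubov order, the dark condensate has a lossless stationary state if and only if

$$
\epsilon_b(q)=\epsilon_a(q)\ \text{ for all }q,\qquad g_{aa}:g_{ab}:g_{bb}=1:2:4,\qquad g_{aa}>0. \tag{9}
$$

In that case every state of the phonon gas is dark, and the dark detuning is $\delta=0$ at all densities.

The ratio $1:2:4$ appears as a tangency point in the stability diagram of Ref. [8]. With matched dispersions it protects the quantum depletion and excitations of any energy. Matching requires a state-dependent lattice in which atoms and molecules tunnel equally.

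In one dimension, Eq. (3) can be solved without any expansion.

**Result 2 (exact $N$-body transparency).** Consider Eq. (1) with free dispersions, $N\ge4$ and $g_{aa}\neq0$. On a ring there is no dark eigenstate. On the line, a bounded dark eigenstate of definite total momentum exists if and only if

$$
g_{aa}<0,\qquad g_{aa}:g_{ab}:g_{bb}=2:3:4,\qquad \delta=-mg_{aa}^2/4. \tag{10}
$$

It is unique at each total momentum $Nk$. Its components are

$$
\Psi_j\propto\exp\Big(ik\sum_is_ix_i-\lambda\sum_{i<l}s_is_l|x_i-x_l|\Big),\qquad \lambda=-\tfrac12mg_{aa}, \tag{11}
$$

where $s_i=1$ for an atom and $s_i=2$ for a molecule.

This is McGuire's quantum soliton [11] dressed with molecules. Similar mass-weighted wave functions occur in multispecies Calogero–Sutherland models [12]. The state is exactly lossless for every $N$, $w$, $\Omega$, $\Delta$ and $\gamma$. The required detuning is independent of $N$, although the binding energy grows as $N^3$.

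## Engineering with modulated tunneling

Results 1 and 2 require special ratios of couplings. We now remove that requirement by modulating a second parameter.

Place bosons or spin-½ fermions on any lattice. We assume that molecules do not tunnel and that a site holds at most two atoms, bound or free. For fermions this only forbids sharing a site with a molecule. For bosons it is the three-body constraint of Ref. [13].

The static direct coupling mixes an on-site atom pair $|2\rangle$ with the molecule $|b\rangle$, giving the eigenstates

$$
|+\rangle=\cos\chi|2\rangle+\sin\chi|b\rangle,\qquad |-\rangle=-\sin\chi|2\rangle+\cos\chi|b\rangle,\qquad 0<|\chi|<\pi/2 .
$$

As in Ref. [2], the lossy level is modulated at their splitting $\omega$:

$$
h(t)=U|+\rangle\langle+|+(U-\omega)|-\rangle\langle-|+(E_c+\alpha\cos\omega t)|c\rangle\langle c|+\big[|c\rangle(W_+\langle+|+W_-\langle-|)+\mathrm{h.c.}\big],
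$$

with $W_\pm\ne0$. We also modulate the atomic tunneling operator $K$:

$$
H(t)=(1+2r\cos\omega t)K+\sum_jh_j(t). \tag{12}
$$

The jump operators are $L_j=\sqrt\gamma\,|0\rangle\langle c|_j$. The scheme of Ref. [2] corresponds to $r=0$.

With $\xi=\alpha/\omega$, the rotating-wave couplings are $\bar w=W_+J_0(\xi)$ and $\bar\Omega=-W_-J_1(\xi)$. The on-site dark state is $|D\rangle\propto\bar\Omega|+\rangle-\bar w|-\rangle$. Let $\mathcal S$ be the span of all configurations of empty, singly occupied and dark sites.

**Result 3 (transparency for all states).** Suppose $\bar w\neq0$ and $K\ne0$.

(a) In the rotating-wave approximation, $\mathcal S$ is invariant if and only if

$$
r=\pm1,\qquad \bar w=r\,\bar\Omega\tan\chi. \tag{13}
$$

The dynamics in $\mathcal S$ is then that of the lossless Hubbard model with tunneling $K$ and interaction $U$, subject to the occupancy constraint.

(b) Take $r=1$, impose Eq. (13), and start from any pure or mixed state in $\mathcal S$. Under the full time-dependent master equation, the mean number of atoms lost from any site up to time $t$ satisfies

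$$
N_j^{\rm lost}(t)\le C\,t/\omega^2\qquad\text{for all }t\ge0. \tag{14}
$$

The constant $C$ depends only on $\chi,\xi,U,E_c,W_\pm,\gamma$, the largest tunneling amplitude and the coordination number.

For $r=1$, Eq. (13) reads $J_1(\xi)/J_0(\xi)=-W_+/(W_-\tan\chi)$. It always has a solution below the first zero of $J_0$, and this solution is a weak drive when $|W_+|\ll|W_-\tan\chi|$. No condition is placed on $U$, filling, dimension or temperature.

Static tunneling brings two atoms together in a state with a bright component. The modulation adds a pathway that tunnels and associates in one step, so the pair arrives already dark. Assisted tunneling of this kind is familiar near Feshbach resonances [14], and two-path interference has been used against interband heating in driven lattices [15]. The mechanism differs from switching off the Feshbach coupling at a zero of $J_0$ [16]. Here $\bar w\ne0$, and the loss returns when $\omega$ is detuned.

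## Discussion and outlook

A two-body dark resonance does not make an interacting gas transparent, but full transparency can be recovered. It holds for all phonons under Eq. (9), for the exact soliton under Eq. (10), and for every Hubbard state under Eq. (13). To our knowledge, none of these follows from earlier treatments of atom–molecule dark states.

These are theoretical results with definite limits. Decay of $m_2$ is omitted throughout. Equations (5)–(11) use the rotating-wave model and neglect inelastic atom–molecule collisions. Equation (12) is a single-band model, so $\omega$ must lie below the band gap, which requires a more weakly bound $m_2$ than in Ref. [2]. The choice $r=1$ also reverses the sign of the tunneling during each cycle. Any waveform whose first Fourier coefficient equals its mean works equally well, and a train of short positive pulses approaches this condition.

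The most direct test is Eq. (6). Tuning $a_{aa}$ through $a_{ab}/2$ should produce a minimum in the many-body contribution to the loss at the center of the window.

# Supplementary Material

## I. BOGOLIUBOV THEORY OF THE DARK CONDENSATE

### Quadratic Hamiltonian

The mean-field dark state is $\psi=\sqrt{n_a}$, $b=-\sqrt{n_b}$, $c=0$, with $n_b=\kappa^2n_a^2$. It is stationary when [5,8]

$$
\delta=(2g_{aa}-g_{ab})n_a+(2g_{ab}-g_{bb})n_b. \tag{S1}
$$

Write $\psi=\sqrt{n_a}+a$ and $b=-\sqrt{n_b}-\tilde b$. Define bright and dark modes by

$$
B=a\sin\theta-\tilde b\cos\theta,\qquad D=a\cos\theta+\tilde b\sin\theta,\qquad \tan\theta=2\kappa\sqrt{n_a}.
$$

The linear part of $\Lambda$ is $B/\cos\theta$. Let $G_{ij}=g_{ij}\sqrt{n_in_j}$, $X_{a,q}=a_q+a_{-q}^\dagger$ and $X_{b,q}=\tilde b_q+\tilde b_{-q}^\dagger$. Then

$$
H_2=\sum_{q\ne0}\Big[\epsilon_aa_q^\dagger a_q+\epsilon_b\tilde b_q^\dagger\tilde b_q+\tfrac12\sum_{ij}G_{ij}X_{i,q}^\dagger X_{j,q}+(\epsilon_c+\Delta)c_q^\dagger c_q+\frac{\Omega(c_q^\dagger B_q+\mathrm{h.c.})}{\cos\theta}+\frac{\nu B_q^\dagger B_q}{\cos^2\theta}\Big].
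$$

In the $(B,D)$ basis, the kinetic matrix has entries

$$
e=(\epsilon_a-\epsilon_b)\sin\theta\cos\theta,\qquad \epsilon_D=\epsilon_a\cos^2\theta+\epsilon_b\sin^2\theta
$$

in the $BD$ and $DD$ positions. The terms that change the total number of $B$ and $c$ quanta are

$$
V=\sum_q\Big\{B_q^\dagger\big[(e+G_{BD})D_q+G_{BD}D_{-q}^\dagger\big]+\tfrac12G_{BB}B_q^\dagger B_{-q}^\dagger\Big\}+\mathrm{h.c.} \tag{S2}
$$

### Proof of Result 1

A lossless stationary density matrix commutes with $H_2$, so it is a mixture of dark eigenvectors. Fix a mode pair $\pm q$. As in Eq. (3), a dark eigenvector is the vacuum of $B$ and $c$ times a state $\phi$ of the $D$ modes. It must be annihilated by $V$, which gives

$$
G_{BB}=0,\qquad \big[(e+G_{BD})D_{\pm q}+G_{BD}D_{\mp q}^\dagger\big]\phi=0. \tag{S3}
$$

Suppose $G_{BD}\neq0$. Then $\phi\propto\sum_p\zeta^p|p,p\rangle$ with $\zeta=-G_{BD}/(e+G_{BD})$. This must be an eigenvector of

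$$
(\epsilon_D+G_{DD})(D_q^\dagger D_q+D_{-q}^\dagger D_{-q})+G_{DD}(D_q^\dagger D_{-q}^\dagger+\mathrm{h.c.}). \tag{S4}
$$

Comparing coefficients of $|p,p\rangle$ gives $G_{DD}(1+\zeta)^2+2\zeta\epsilon_D=0$, that is,

$$
G_{DD}\,e^2=2G_{BD}(e+G_{BD})\,\epsilon_D .
$$

As $q\to0$, the left side is $O(q^4)$ while the right side is of exact order $q^2$. Hence $G_{BD}=0$.

Now $G_{DD}\ne0$, because $G\ne0$. The $D$ vacuum is therefore not an eigenvector of (S4), and Eq. (S3) forces $e(q)=0$. If $G_{DD}<0$, the operator (S4) is dynamically unstable at small $q$ and has no normalizable eigenvector. So $G_{DD}>0$.

The conditions $G_{BB}=G_{BD}=0$ say that $G$ annihilates the vector $(2\sqrt{n_b},-\sqrt{n_a})$. This means $g_{ab}=2g_{aa}$ and $g_{bb}=2g_{ab}$. Then $G_{DD}=g_{aa}(n_a+4n_b)$, which proves that Eq. (9) is necessary.

Conversely, Eq. (9) gives $V=0$. The $D$ modes decouple, with the stable spectrum $\sqrt{\epsilon_a(\epsilon_a+2G_{DD})}$, and all their states are dark. Equation (S1) gives $\delta=0$. ∎

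### Loss rate

In free space $\epsilon_a=\epsilon$ and $\epsilon_b=\epsilon_c=\epsilon/2$. To first order in $\theta\simeq2\kappa\sqrt n$,

$$
e=\kappa\sqrt n\,\epsilon,\qquad G_{BD}=-\kappa\sqrt n\,\eta,\qquad G_{BB}=0 .
$$

Insert the Bogoliubov transformation $D_q=\big[(\epsilon+E_q)\beta_q+(\epsilon-E_q)\beta_{-q}^\dagger\big]/(2\sqrt{\epsilon E_q})$ into Eq. (S2):

$$
V=\kappa\sqrt n\sum_q\sqrt{\frac{\epsilon}{E_q}}\;B_q^\dagger\Big[\Big(\frac{\epsilon+E_q}2-\eta\Big)\beta_q+\Big(\frac{\epsilon-E_q}2-\eta\Big)\beta_{-q}^\dagger\Big]+\mathrm{h.c.}
$$

At energy $x+\epsilon/2$, the propagator of $B_q$ is $(x-\Delta+i\gamma/2)/Z(x)$. Its spectral function is $\gamma\Omega^2/|Z(x)|^2$. The two terms of $V$ probe it at $x=\pm E_q-\epsilon/2$. Each bright excitation eventually decays and removes two atoms, so the golden rule gives Eq. (5).

In the dilute limit, $E_q+\epsilon/2\to x=3q^2/4m$ and

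$$
\eta+\tfrac12(E_q-\epsilon)\to\eta+\tfrac12\mu=3\pi n(a_{ab}-2a_{aa})/m .
$$

We used $g_{aa}=4\pi a_{aa}/m$ and $g_{ab}=3\pi a_{ab}/m$. For $\Delta=\nu=0$ we have $|Z(x)|^2=(x^2+p_1^2)(x^2+p_2^2)$, where $p_1p_2=\Omega^2$ and $p_1+p_2=\gamma/2$. Partial fractions and $\int_0^\infty\sqrt x\,dx/(x^2+p^2)=\pi/\sqrt{2p}$ give

$$
\int_0^\infty\frac{\sqrt x\,dx}{|Z(-x)|^2}=\frac{2\pi}{\gamma\Omega\sqrt{\gamma+4\Omega}} .
$$

With $d^3q/(2\pi)^3=(4m/3)^{3/2}\sqrt x\,dx/4\pi^2$, this yields Eq. (6).

Under Eq. (7), $\eta=-\mu/2$. The integral now converges on the scale $\epsilon\sim\mu$, so $Z$ can be replaced by $Z(0)$. Substituting $\epsilon=\mu(\cosh u-1)$ gives $\epsilon+\mu-E_q=\mu e^{-u}$, and

$$
\int\!\frac{d^3q}{(2\pi)^3}\frac{\epsilon(\epsilon+\mu-E_q)^2}{4E_q}=\frac{\mu^2(m\mu)^{3/2}}{2\pi^2}\int_0^\infty\! e^{-2u}\sinh^3\frac u2\,du=\frac{2\mu^2(m\mu)^{3/2}}{35\pi^2}.
$$

This yields Eq. (8).

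## II. EXACT DARK STATES IN ONE DIMENSION

### Existence

Let $u_i=\sum_ls_l\,\mathrm{sgn}(x_i-x_l)$. Differentiating Eq. (11) gives

$$
-\sum_i\frac{\partial_i^2\Psi_j}{2ms_i}=\Big[\frac{Nk^2}{2m}-\frac{\lambda^2}{2m}\sum_is_iu_i^2+\frac\lambda m\sum_{i<l}(s_i+s_l)\,\delta(x_i-x_l)\Big]\Psi_j .
$$

The contact terms cancel those of $H_0$ exactly when $g_{il}=g_{aa}(s_i+s_l)/2$. This is the ratio $2:3:4$.

For ordered positions, $u_i+s_i=u_{i+1}-s_{i+1}$. The sum of $(u_i+s_i)^3-(u_i-s_i)^3$ therefore telescopes to $2N^3$, so

$$
\sum_is_iu_i^2=\tfrac13\Big(N^3-\sum_is_i^3\Big),\qquad \sum_is_i^3=N+6j .
$$

The energy of $\Psi_j$ is

$$
E_j=\frac{Nk^2}{2m}-\frac{\lambda^2(N^3-N)}{6m}+j\Big(\delta+\frac{\lambda^2}m\Big).
$$

It is independent of $j$ exactly when $\delta=-\lambda^2/m$. The functions (11) obey Eq. (4), so Eq. (3) holds.

### Uniqueness

Let $\Psi$ be dark with total momentum $Nk$, which is no restriction on a ring. Write $g=g_{aa}$ and $T_i=\partial_{i+1}-\partial_i$. In the sector $x_1<\dots<x_N$, the atomic component $\Phi$ solves the free Schrödinger equation with

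$$
T_i\Phi=mg\,\Phi\quad\text{on the face }x_i=x_{i+1}. \tag{S5}
$$

It is smooth up to the interior of each face.

Split the kinetic energy as $H_\parallel-T_i^2/4m$, where $H_\parallel$ is tangential to face $i$. On that face, $H_\parallel$ is the kinetic energy of one molecule and $N-2$ atoms. Define

$$
\Xi=(H_\parallel+\delta-E)\Phi=(T_i^2/4m+\delta)\Phi .
$$

The eigenvalue equation for $\Psi_1$ says that $\Xi=0$ on the face. Since $H_\parallel$ is tangential, $\Xi$ also obeys Eq. (S5), so its normal derivative vanishes there too. Extended by zero across the face, $\Xi$ solves the Helmholtz equation and is therefore analytic. Hence $\Xi\equiv0$, and throughout the sector

$$
T_i^2\Phi=\sigma^2\Phi\quad\text{for all }i,\qquad \sigma^2=-4m\delta .
$$

*Case $\sigma=0$.* Then $Q=e^{-ik\sum x_i}\Phi$ is a translation-invariant polynomial. By Eq. (S5) and $g\ne0$, its top homogeneous part vanishes on every face. That part is at most linear in each normal coordinate, so it is odd under every adjacent exchange. It is thus divisible by $\prod_{i<l}(x_l-x_i)$. This product has degree $2N-3>1$ in the normal coordinate $x_2-x_1$, a contradiction.

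*Case $\sigma\neq0$.* Then $\Phi$ is a finite sum of terms $A_pe^{p\cdot x}$ with $p_{i+1}-p_i=\pm\sigma$. On face $i$, the only exponential that could cancel a given one has $p_i$ and $p_{i+1}$ exchanged. For $N\ge3$, that exchange makes a neighboring difference equal to $0$ or $\pm2\sigma$, so no such term occurs. Equation (S5) therefore gives $A_p(p_{i+1}-p_i-mg)=0$ for every $i$.

A single exponential survives, namely Eq. (11) with $j=0$. It is bounded on the line only for $g<0$. On a ring of length $\ell$, the condition $\Phi(0,x_2,\dots,x_N)=\Phi(x_2,\dots,x_N,\ell)$ would require $p_1=p_2$, which is false.

Finally, Eq. (4) fixes $\Psi_1$ and $\Psi_2$. The existence calculation then forces the remaining conditions in Eq. (10). ∎

## III. THE DARK HUBBARD SUBSPACE

### Averaged Hamiltonian

Transform to the frame

$$
R(t)=\prod_j\exp\big(i\omega t\,|-\rangle\langle-|_j-i\xi\sin\omega t\,|c\rangle\langle c|_j\big).
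$$

The dissipator is unchanged and $R(0)=1$. One hop changes the number of $|-\rangle$ sites by at most one. Write $K=K_0+K_++K_-$ accordingly, so that

$$
R^\dagger KR=K_0+e^{-i\omega t}K_++e^{i\omega t}K_- .
$$

Averaging over a period gives $\bar H=K_0+r(K_++K_-)+\sum_j\bar h_j$, where

$$
\bar h=U\big(|+\rangle\langle+|+|-\rangle\langle-|\big)+E_c|c\rangle\langle c|+\big[|c\rangle(\bar w\langle+|+\bar\Omega\langle-|)+\mathrm{h.c.}\big].
$$

### Proof of Result 3(a)

Suppose $\mathcal S$ is invariant, and consider one bond in an otherwise empty lattice. Two single atoms, of opposite spin for fermions, tunnel into the on-site state $v=(\cos\chi,-r\sin\chi)$ in the basis $|\pm\rangle$. Hence $v\propto D$. This means $\bar w=r\bar\Omega\tan\chi$, and so $r\neq0$.

Next, let a pair exchange places with a single atom. Its internal state is multiplied by a matrix proportional to

$$
M=\begin{pmatrix}\cos^2\chi&-r\sin\chi\cos\chi\\-r\sin\chi\cos\chi&\sin^2\chi\end{pmatrix},\qquad
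Mv=\begin{pmatrix}\cos\chi\,(\cos^2\chi+r^2\sin^2\chi)\\-r\sin\chi\end{pmatrix}.
$$

Invariance requires $Mv\propto v$, which gives $r^2=1$.

Conversely, take $r=1$ and $\bar w=\bar\Omega\tan\chi$. Then $|D\rangle=|2\rangle$ in the rotating frame, and

$$
\bar H=K+\sum_j\Big[U\big(|2\rangle\langle2|+|b\rangle\langle b|\big)+E_c|c\rangle\langle c|+\frac{\bar\Omega}{\cos\chi}\big(|c\rangle\langle b|+\mathrm{h.c.}\big)\Big]_j. \tag{S6}
$$

On $\mathcal S$ this is the Hubbard Hamiltonian. The case $r=-1$ follows by shifting time by half a period. ∎

### Proof of Result 3(b)

Fix a site $j$, and let $P$ project onto its states $|b\rangle$ and $|c\rangle$. Let $h_m$ be the corresponding $2\times2$ block of Eq. (S6), minus $i\gamma|c\rangle\langle c|/2$. Since $\bar\Omega\neq0$, both eigenvalues of $h_m$ have negative imaginary part. Thus

$$
Y=\int_0^\infty e^{ih_m^\dagger s}e^{-ih_ms}\,ds
$$

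defines a nonnegative on-site operator with $Y=PYP$. It commutes with $K$, because tunneling acts only on atomic states. The averaged Heisenberg generator $\mathcal L_0$ therefore satisfies $\mathcal L_0Y=-P$.

Write the exact rotating-frame Hamiltonian as $\bar H+\tilde H(t)$. Let $\tilde H_j$ be the sum of the terms of $\tilde H$ that touch site $j$. It has zero mean and is bounded independently of $\omega$. Hence

$$
F(t)=\int_0^t\tilde H_j(s)\,ds
$$

has norm $O(1/\omega)$ at all times, and it acts only on $j$ and its neighbors.

Split the exact generator as $\mathcal L_t=\mathcal L_t'+i[\tilde H_j,\cdot\,]$, and define

$$
Y'=(1-iF)\,Y\,(1+iF)\ge0 .
$$

Using $\mathcal L_t'Y=-P$ and $\dot F=\tilde H_j$, direct expansion gives

$$
\partial_tY'+\mathcal L_tY'=-P+X+X^\dagger+\mathcal L_t(FYF),\qquad X=\tilde H_jFY-i\mathcal L_t'(FY). \tag{S7}
$$

We claim that $X=XP$. The Hamiltonian in $\mathcal L_t'$ commutes with $P$, as do the jump operators on other sites. On site $j$ we have $PL_j=0$ and $[L_j^\dagger L_j,P]=0$. So $\mathcal L_t'$ preserves the property $O=OP$, and the claim follows.

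Only a bounded number of terms of the generator act on the support of $F$. Consequently

$$
\|X\|\le C_1/\omega,\qquad \|\mathcal L_t(FYF)\|\le C_2/\omega^2,
$$

with constants depending only on the local parameters listed in Result 3. In any state, the Cauchy–Schwarz inequality gives

$$
|\langle X+X^\dagger\rangle|\le2\|X\|\sqrt{\langle P\rangle}\le\tfrac12\langle P\rangle+2\|X\|^2 .
$$

Equation (S7) then implies

$$
\frac{d}{dt}\langle Y'\rangle\le-\tfrac12\langle P\rangle+\frac{2C_1^2+C_2}{\omega^2}.
$$

Initially $\langle Y'\rangle=0$, and it never becomes negative. Integrating,

$$
N_j^{\rm lost}(t)\le2\gamma\int_0^t\langle P\rangle\,ds\le\frac{4\gamma(2C_1^2+C_2)\,t}{\omega^2},
$$

which is Eq. (14). ∎
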